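\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}

\title{Obstructions to recoding Lie algebraic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie algebraic subshift is a subshift that is also a Lie algebra over a finite field $K$, with operations given by block codes. Salo and T\"orm\"a proved that the operations can be recoded to be cellwise if the homoclinic points are dense and generated by finitely many orbits. We prove that topological mixing suffices, on every group. In particular dense homoclinic points suffice, which answers their question. More generally, we show that recoding is impossible exactly when some adjoint map induces a cellular automaton of infinite order on a subquotient, over a subgroup that fixes a nonzero continuous linear functional.

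It follows that a group carries a Lie algebraic subshift with no cellwise recoding if and only if it carries a linear cellular automaton of infinite order. We also show that $K^G$ has a nonzero compatible Lie bracket if and only if $K[G]$ has zero divisors. The case $G = \Z$ proves a conjecture of Salo and T\"orm\"a.
\end{abstract}

\section{Introduction}

Kitchens \cite{Ki87} showed that a group structure on a subshift, given by block codes, becomes a cellwise group structure after a suitable change of alphabet. An algebraic subshift admitting such a recoding is called \emph{cellwiseable}. Salo and T\"orm\"a \cite{SaTo12} studied this property for general varieties of algebras. It is automatic for groups, rings and vector spaces, and it can fail for lattices and quasigroups.

In \cite{SaTo19} they considered \emph{Lie algebraic subshifts}, that is, $G$-subshifts that are Lie algebras over a finite field $K$ with operations given by block codes. Here both behaviors occur. Their main theorem states that for finitely generated $G$, such a subshift is cellwiseable if its homoclinic points are dense and are spanned by finitely many orbits. The second hypothesis always holds on virtually polycyclic groups but can fail on the lamplighter group, and they asked whether it can be dropped. In the other direction, they built a non-cellwiseable example from any linear cellular automaton of infinite order on a full shift $(K^d)^G$. We are not aware of later improvements of either result.

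In this paper we close the gap between the two. First, both hypotheses on homoclinic points can be replaced by topological mixing.

\begin{theorem*}
On any group, every topologically mixing Lie algebraic subshift over a finite field is cellwiseable. In particular, so is every Lie algebraic subshift with dense homoclinic points.
\end{theorem*}

Mixing is strictly weaker than density of homoclinic points already on $\Z^2$, where a mixing vector shift may have no nonzero homoclinic points at all. It cannot be weakened to transitivity. See Theorem~\ref{thm:Mixing} and Examples~\ref{ex:Ledrappier} and~\ref{ex:Transitive}.

A vector shift fails to be mixing exactly when an infinite subgroup fixes a nonzero continuous linear functional. Our main result says what has to happen over such a subgroup for recoding to fail: the mechanism in the examples of \cite{SaTo19} is the only one. We write $\ad x$ for the map $y \mapsto [x,y]$.

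\begin{theorem*}
Let $G$ be a group and $X$ a Lie algebraic $G$-subshift over a finite field. Then $X$ is not cellwiseable if and only if there are a subgroup $\Gamma \leq G$, a point $x \in X$, and closed subspaces $Z \subset Y \subset X$ invariant under $\Gamma$ and $\ad x$, such that $Y/Z$ is isomorphic to a vector shift on $\Gamma$ and $\ad x$ induces a cellular automaton of infinite order on it. In this case $\Gamma$ can be chosen to fix a nonzero continuous linear functional on $X$.
\end{theorem*}

This is Theorem~\ref{thm:Main}. The difficulty is that $\ad x$ need not commute with any nontrivial shift, so the subgroup, the subquotient and the point have to be found together. As a consequence, $G$ carries a non-cellwiseable Lie algebraic subshift over $K$ \emph{if and only if} some $(K^d)^G$ has a linear cellular automaton of infinite order. We also determine the vector shifts $X$ for which all brackets on all the products $X \times (K^d)^G$ are cellwiseable. If $G$ has no infinite torsion subgroup, they are precisely the mixing ones.

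Along the way we give a criterion in terms of periodic points on virtually polycyclic groups, which makes cellwiseability decidable on $\Z^d$. We also prove the conjecture of \cite{SaTo19} that $K^\Z$ has no nonzero compatible bracket, in the following general form (Theorem~\ref{thm:RankOne}).

\begin{theorem*}
Let $G$ be a group and $K$ a finite field. The vector shift $K^G$ admits a nonzero compatible Lie bracket if and only if $K[G]$ has zero divisors.
\end{theorem*}

The proofs take place in the dual $X^*$, where cellwiseability becomes local finiteness of the coadjoint module. Without the group action, this is the local finiteness problem for Lie coalgebras, studied by Michaelis \cite{Mi80} and Slinko \cite{Sl95}. Our main tool is the characteristic variety of a filtered module, which goes back to Bernstein \cite{Be71} and was used to study locally finite elements by Fernando \cite{Fe90}. A nonzero point of this variety singles out a subgroup of $G$ and a quotient of $X^*$ that is finitely generated over that subgroup. One such step proves the theorem on mixing, and the main theorem is proved by an induction that repeats it.

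\section{Preliminaries}

Throughout, $K$ is a finite field and $G$ is an arbitrary discrete group. A vector space over $K$ is thus finite if and only if it is finite-dimensional. A self-map $f$ has \emph{finite order} if $f^m = f^n$ for some $m < n$, and \emph{infinite order} otherwise.

\subsection{Vector shifts and their duals}

For a finite set $A$, the group $G$ acts on $A^G$ by $(gx)_h = x_{g^{-1}h}$. A \emph{subshift} is a closed invariant subset, a \emph{block code} is a continuous equivariant map between subshifts, and a \emph{cellular automaton} (CA) is a block code from a subshift to itself. A \emph{vector shift} is a subshift with $K$-vector space operations given by block codes. A Lie bracket on it is \emph{compatible} if it is a block code, and a vector shift with such a bracket is a \emph{Lie algebraic subshift}. The latter is \emph{cellwiseable} if there is an equivariant isomorphism of topological Lie algebras from it to a closed invariant subalgebra of $A^G$, for some finite Lie algebra $A$.

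By a \emph{compact vector space} we mean a compact, Hausdorff, totally disconnected topological vector space $X$ over $K$. Its open subspaces have finite codimension and form a neighborhood basis at $0$. Let $X^*$ be the space of continuous linear functionals $X \to K$. By Pontryagin duality, taking annihilators gives an inclusion-reversing bijection $Y \mapsto Y^\perp$ from closed subspaces of $X$ to subspaces of $X^*$. Open subspaces correspond to finite ones, and $(Y/Z)^* = Z^\perp/Y^\perp$.

Suppose $G$ acts on $X$ by continuous linear maps, and on $X^*$ by $(g\phi)(x) = \phi(g^{-1}x)$. Each finite subspace $W \subset X^*$ gives a continuous equivariant linear map
\begin{equation}
\label{eq:Coding}
\iota_W : X \to (X/W^\perp)^G, \qquad \iota_W(x)_g = g^{-1}x + W^\perp,
\end{equation}
which is injective if and only if $K[G]W = X^*$. If $X$ is a vector shift, then $\iota_W$ is injective as soon as all points of $W^\perp$ have the same symbol at $1_G$. Hence $X$ is isomorphic to a vector shift if and only if $X^*$ is a finitely generated $K[G]$-module. This also shows that we may take the vector space operations of a vector shift to be cellwise, and we always do so.

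A point $x$ of a vector shift is \emph{homoclinic} if $gx \to 0$ as $g$ leaves finite sets, or equivalently if it has finite support. A subshift is (topologically) \emph{mixing} if for all nonempty open sets $O, O'$, the set $gO$ meets $O'$ for all but finitely many $g \in G$. The following is standard, see \cite{Sc95}.

\begin{lemma}
\label{lem:Mixing}
A vector shift $X$ is mixing if and only if every nonzero $\phi \in X^*$ has finite stabilizer in $G$. This holds if the homoclinic points are dense.
\end{lemma}

\begin{proof}
If $g\phi = \phi \neq 0$, then $g(\phi^{-1}(0))$ misses $\phi^{-1}(1)$, so mixing forces finite stabilizers. Conversely, suppose the stabilizers are finite and let $V$ be an open subspace. Since $V^\perp$ is finite, $gV^\perp \cap V^\perp = 0$ for all but finitely many $g$. For these $g$ we have $gV + V = X$, so $g(x+V)$ meets $y+V$ for all $x, y \in X$.

If the homoclinic points are dense and $\phi \neq 0$, take a homoclinic $x$ with $\phi(x) \neq 0$. Then $(g\phi)(x) = 0$, and so $g\phi \neq \phi$, for all but finitely many $g$.
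\end{proof}

\subsection{Lie algebras and discrete modules}

A \emph{compact Lie algebra} will mean a compact vector space $L$ with a jointly continuous Lie bracket. Let $U$ be its ordinary universal enveloping algebra, and $U_n$ the span of the products of at most $n$ elements of $L$. Products of subspaces always denote linear spans of products, and the empty product is $K$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\bigoplus_n U_n/U_{n-1}$ is the symmetric algebra $\Sym(L)$.

For an element or subset $W$ of an $L$-module $M$, let $L_W$ be the subalgebra $\{x \in L \mid xW = 0\}$. We call $M$ \emph{discrete} if $L_m$ is open for every $m \in M$. In that case each $U_n m$ is finite, and all subquotients of $M$ are discrete. We call $M$ \emph{locally finite} if each $Um$ is finite, and we say that $x \in L$ \emph{acts locally finitely} if each $K[x]m$ is finite.

The basic example is the coadjoint module $L^*$, where $(x\phi)(y) = -\phi([x,y])$. It is discrete, because by compactness the locally constant map $(x,y) \mapsto \phi([x,y])$ factors through $L/V \times L/V$ for some open subspace $V$.

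As in Guillemin's work \cite{Gu68}, we attach to an open subspace $V \subset L$ the subspace
\[ V^\flat = \{ x \in V \mid [x,L] \subset V \} = V \cap L_{V^\perp}. \]
It is open, and it is invariant under every automorphism of $L$ that preserves $V$. The identity $[[x,y],z] = [x,[y,z]] - [y,[x,z]]$ shows that $V^\flat$ is a subalgebra, and that it is an ideal of $V$ when $V$ is a subalgebra.

\begin{lemma}
\label{lem:Dual}
A Lie algebraic subshift $X$ is cellwiseable if and only if $X^*$ is a locally finite $X$-module.
\end{lemma}

\begin{proof}
The finite submodules of $X^*$ are the annihilators of the open ideals of $X$. If $X$ is cellwise, the points vanishing on a given finite subset of $G$ form an open ideal, and every $\phi \in X^*$ annihilates one of these. Conversely, if $X^*$ is locally finite, it has a finite submodule $W$ with $K[G]W = X^*$. Then $X/W^\perp$ is a finite Lie algebra and \eqref{eq:Coding} is an embedding of Lie algebras.
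\end{proof}

\begin{lemma}
\label{lem:PBW}
Let $M$ be a discrete module over a compact Lie algebra $L$. If the elements acting locally finitely on $M$ span a dense subspace of $L$, then $M$ is locally finite. In particular, if a submodule $M'$ and the quotient $M/M'$ are locally finite, then so is $M$.
\end{lemma}

\begin{proof}
Let $m \in M$. Since $L_m$ is open, there are $x_1, \ldots, x_r$ that act locally finitely and form a basis of $L$ modulo $L_m$. The PBW theorem, with a basis of $L_m$ ordered last, gives $Um = K[x_1] \cdots K[x_r] m$, which is finite. For the second claim, a linear map that is locally finite on an invariant subspace and on the quotient is locally finite.
\end{proof}

\subsection{Characteristic varieties}

The next lemma is classical for finite-dimensional Lie algebras. Our $U$ is usually not Noetherian, so we check that discreteness makes the usual proof work. Let $\overline K$ be an algebraic closure of $K$.

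\begin{lemma}
\label{lem:Ch}
Let $L$ be a compact Lie algebra. Each finitely generated discrete $L$-module $N$ determines a set $\Ch(N)$ of $K$-linear maps $L \to \overline K$, depending only on the isomorphism class of $N$, with the following properties.
\begin{enumerate}
\item[(i)] If a finite set $W$ generates $N$, then every $\xi \in \Ch(N)$ vanishes on $L_W$.
\item[(ii)] $N$ is infinite if and only if $\Ch(N)$ contains a nonzero map.
\item[(iii)] Every submodule $N' \subset N$ is finitely generated, and $\Ch(N) = \Ch(N') \cup \Ch(N/N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider increasing filtrations $(N_n)_{n \in \Z}$ of $N$ by subspaces, with union $N$, such that $N_n = 0$ for $n < 0$ and $LN_n \subset N_{n+1}$. Call one \emph{good} if $\gr N = \bigoplus_n N_n/N_{n-1}$ is finitely generated over $\Sym(L)$. For a finite generating set $W$, the filtration $N_n = U_nW$ is good.

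Take a good filtration, and let $m_i \in N_{d_i}$ represent finitely many homogeneous generators of $\gr N$. Induction on $n$ gives
\begin{equation}
\label{eq:Good}
N_n = \sum_i U_{n-d_i} m_i,
\end{equation}
where $U_k = 0$ for $k < 0$. The open subspace $V = \bigcap_i L_{m_i}$ kills the generators of $\gr N$. Since $\Sym(L)$ is commutative, $V$ kills all of $\gr N$. Thus $\gr N$ is a finitely generated module over $\Sym(L/V)$, a polynomial ring in finitely many variables.

Let $\Ch(N)$ consist of those $\xi$ whose extension to an algebra homomorphism $\Sym(L) \to \overline K$ vanishes on the annihilator of $\gr N$. To see that this does not depend on the filtration, let $(\tilde N_n)$ be another good one. By \eqref{eq:Good} there is $c \geq 0$ with $N_n \subset \tilde N_{n+c}$ and $\tilde N_n \subset N_{n+c}$ for all $n$. If $u \in U_k$ satisfies $uN_n \subset N_{n+k-1}$ for all $n$, then for $r = 2c+1$ we get
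\[ u^r \tilde N_n \subset \tilde N_{n+2c+r(k-1)} = \tilde N_{n+rk-1}. \]
By symmetry, the two homogeneous annihilators have the same radical.

Property (i) follows from the filtration $U_nW$, for which we may take $V = L_W$. For (ii), the module $\gr N$ is finite if and only if its annihilator has finite codimension in $\Sym(L/V)$. As this ideal is homogeneous, by the Nullstellensatz this means that it has no nonzero zero over $\overline K$. For (iii), the induced filtrations give an exact sequence
\[ 0 \to \gr N' \to \gr N \to \gr(N/N') \to 0. \]
Since $\Sym(L/V)$ is Noetherian, they are good, so $N'$ is finitely generated by \eqref{eq:Good}. The annihilator of the middle term lies between the product and the intersection of the other two annihilators, which gives the formula.
\end{proof}

\section{Lie algebraic subshifts}

\subsection{Homoclinic and periodic points}

We begin with an elementary criterion. It is close to Slinko's local finiteness theorem for coalgebraic Lie coalgebras \cite{Sl95} (see also \cite{CuGaSl97}). What matters for us is that only a dense set of points has to be tested.

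\begin{proposition}
\label{prop:Dense}
For a Lie algebraic subshift $X$, the following are equivalent:
\begin{itemize}
\item $X$ is cellwiseable,
\item $\ad x$ has finite order for every $x \in X$,
\item the points $x$ for which $\ad x$ has finite order span a dense subspace.
\end{itemize}
\end{proposition}

\begin{proof}
For a finite Lie algebra $A$, there are $m < n$ with $(\ad a)^m = (\ad a)^n$ for all $a \in A$, and the same identity then holds in $A^G$. So the first condition implies the second, which implies the third. If $\ad x$ has finite order, then $x$ acts locally finitely on $X^*$. Hence the third condition implies the first by Lemmas~\ref{lem:PBW} and~\ref{lem:Dual}.
\end{proof}

This already answers the question of \cite{SaTo19}.

\begin{corollary}
\label{cor:Homoclinic}
On any group, a Lie algebraic subshift with dense homoclinic points is cellwiseable.
\end{corollary}

\begin{proof}
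There is a finite set $B \subset G$ such that $[x,y]_g$ depends only on the restrictions of $x$ and $y$ to $gB$. If $x$ has finite support $F$, then $[x,y]_g = [0,y]_g = 0$ for $g \notin FB^{-1}$. Thus $\ad x$ has finite image, and hence finite order.
\end{proof}

A point is \emph{periodic} if its orbit is finite. For such a point, $\ad x$ is a linear CA for the action of a finite-index subgroup.

\begin{corollary}
\label{cor:Periodic}
A Lie algebraic subshift $X$ on a virtually polycyclic group $G$ is cellwiseable if and only if $\ad x$ has finite order for every periodic $x \in X$.
\end{corollary}

\begin{proof}
Finitely generated $\Z[G]$-modules are residually finite for such $G$ \cite{Ja74,Ro76}. So a nonzero $\phi \in X^*$ lies outside some invariant subgroup $M'$ of finite index in $X^*$. Intersecting its nonzero scalar multiples, we may assume that $M'$ is a subspace. Then $(M')^\perp$ is a finite invariant subspace of $X$ on which $\phi$ does not vanish. Hence the periodic points form a dense subspace, and Proposition~\ref{prop:Dense} applies.
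\end{proof}

\begin{corollary}
Given a Lie algebraic subshift $X \subset (K^n)^{\Z^d}$, by a finite set of forbidden patterns and a local rule for the bracket, it is decidable whether $X$ is cellwiseable.
\end{corollary}

\begin{proof}
For a group shift on $\Z^d$ presented in this way, it is decidable whether a given pattern occurs in it, and whether a given group CA on it has finite order \cite{BeKa23}. Let $W \subset X^*$ be spanned by the $n$ coordinates at the origin. By the first fact we can compute the finite spaces $U_rW$, and by Lemma~\ref{lem:Dual}, $X$ is cellwiseable if and only if $U_rW = U_{r+1}W$ for some $r$. Search for such an $r$. In parallel, search for a periodic $x \in X$ with $\ad x$ of infinite order, applying the second fact after grouping the cells into cubes whose side is a period of $x$. By Corollary~\ref{cor:Periodic}, exactly one search terminates.
\end{proof}

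\subsection{Cellwiseability of mixing subshifts}

We will need to change the group, the Lie algebra and the module independently, so we work in the following setting.

\begin{definition}
A \emph{system} $(G,L,M)$ consists of a group $G$, a compact Lie algebra $L$ on which $G$ acts by continuous automorphisms, and a discrete $L$-module $M$ that is also a finitely generated $K[G]$-module, with $g(xm) = (gx)(gm)$ for all $g \in G$, $x \in L$, $m \in M$. The system is \emph{locally finite} if $M$ is locally finite over $L$. Its \emph{rank} is the least $c \geq 0$ such that $M$ is generated over $K[G]$ by finitely many elements $w$ with $\dim Lw \leq c$.
\end{definition}

A Lie algebraic $G$-subshift $X$ gives the system $(G,X,X^*)$. The next lemma is the key step of the paper.

\begin{lemma}
\label{lem:Localize}
Let $(G,L,M)$ be a system of rank $c$ that is not locally finite. Then there is a proper open subspace $V \subset L$ with the following property. Let $\Gamma \leq G$ be the pointwise stabilizer of $V^\perp$. There is a $\Gamma$-invariant $L$-submodule $M' \subset M$ such that $Q = M/M'$ is not locally finite over $L$, and $Q$ is generated over $K[\Gamma]$ by finitely many elements $q$ with $\dim Vq < c$.
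\end{lemma}

\begin{proof}
Let $N$ be an infinite finitely generated $L$-submodule of $M$. By Lemma~\ref{lem:Ch}, there is a nonzero $\xi \in \Ch(N)$, and $V = \ker \xi$ is a proper open subspace. Let $w_1, \ldots, w_k$ generate $M$ over $K[G]$, with $\dim Lw_i \leq c$. Note that $L_{gw_i} = gL_{w_i}$, and put
\[ T_i = \{ g \in G \mid L_{gw_i} \subset V \} = \{ g \in G \mid g^{-1}V^\perp \subset L_{w_i}^\perp \}. \]
We have $\Gamma T_i = T_i$. There are finitely many maps $V^\perp \to L_{w_i}^\perp$, and if $g^{-1}$ and $h^{-1}$ agree on $V^\perp$ then $\Gamma g = \Gamma h$. So $T_i$ is a finite union of cosets $\Gamma g$. Define
\[ M' = \sum_{i=1}^k \; \sum_{g \notin T_i} U g w_i. \]
This is a $\Gamma$-invariant $L$-submodule. The quotient $Q$ is spanned by the images of the $gw_i$ with $g \in T_i$, so finitely many of these generate it over $K[\Gamma]$. For $g \in T_i$ we have
\[ \dim Vgw_i = \dim V/L_{gw_i} < \dim L/L_{gw_i} \leq c. \]

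It remains to show that $Q$ is not locally finite. By Lemma~\ref{lem:Ch}(iii), the module $N \cap M'$ is finitely generated, so it lies in a sum of finitely many modules $Ugw_i$ with $g \notin T_i$. For each of them, $\xi$ does not vanish on $L_{gw_i}$, so $\xi \notin \Ch(Ugw_i)$ by (i). As $N \cap M'$ is a subquotient of their direct sum, (iii) gives $\xi \notin \Ch(N \cap M')$. Applying (iii) once more, $\xi \in \Ch(N/(N \cap M'))$. By (ii), the image of $N$ in $Q$ is infinite.
\end{proof}

\begin{theorem}
\label{thm:Mixing}
On any group, every mixing Lie algebraic subshift is cellwiseable.
\end{theorem}

\begin{proof}
Suppose $X$ is not cellwiseable. By Lemma~\ref{lem:Dual}, we can apply Lemma~\ref{lem:Localize} to $(G,X,X^*)$. The module $Q$ is infinite and finitely generated over $K[\Gamma]$, so $\Gamma$ is infinite. It fixes the nonzero space $V^\perp$ pointwise, so $X$ is not mixing by Lemma~\ref{lem:Mixing}.
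\end{proof}

\begin{example}
\label{ex:Ledrappier}
Ledrappier's shift $D \subset \F_2^{\Z^2}$ is defined by $x_v + x_{v+(1,0)} + x_{v+(0,1)} = 0$ for all $v \in \Z^2$. It is mixing \cite{Le78}. It has no nonzero homoclinic points, since the equation would fail at the lexicographically largest element of the support. Thus $X = D \times \F_2^{\Z^2}$ is mixing, and the closure of its homoclinic points has infinite index. It carries non-nilpotent brackets, such as $[(x,y),(x',y')] = (0, xy' - x'y)$ with cellwise products. By Theorem~\ref{thm:Mixing}, every compatible bracket on $X$ is cellwiseable. If $D$ is replaced by the two constant configurations, this is false by \cite{SaTo19}.
\end{example}

\subsection{Brackets compatible with the full shift $K^G$}

We now use recoding to determine when a one-dimensional alphabet supports a bracket. A related notion over $\mathbb{C}$ is that of a $\Gamma$-conformal algebra \cite{GoKa97}, which is the analogue of the Lie algebra of homoclinic points.

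\begin{theorem}
\label{thm:RankOne}
The vector shift $K^G$ admits a nonzero compatible Lie bracket if and only if $K[G]$ has zero divisors. In particular, $K^\Z$ admits none.
\end{theorem}

\begin{proof}
Let $X = K^G$. We identify the left module $K[G]$ with the homoclinic points of $X$, and also with $X^*$ via $\phi(x) = \sum_h \phi_h x_h$. For $a \in K[G]$ let $\bar a = \sum_h a_h h^{-1}$. Then $\phi(ga) = \sum_h \phi_{gh}a_h = (\phi \bar a)_g$, so
\begin{equation}
\label{eq:Orbit}
\phi \text{ vanishes on the orbit of } a \iff \phi \bar a = 0 \text{ in } K[G].
\end{equation}

Suppose first that $K[G]$ has no zero divisors, so that $G$ is torsion-free, and fix a compatible bracket. It is cellwiseable by Corollary~\ref{cor:Homoclinic}. In a cellwise copy of $X$, the points supported in a given finite set form a finite ideal, and isomorphisms preserve homoclinic points. So $X$ has a nonzero finite ideal consisting of homoclinic points. Let $I$ be a minimal such ideal, and let $g \neq 1_G$. Then $gI \neq I$, since otherwise $g$ would preserve the finite nonempty union of the supports of the points of $I$, and so would have finite order. By minimality, $[I,gI] \subset I \cap gI = 0$.

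Take a nonzero $a \in I$. We have $[a,ga] = 0$ for all $g \in G$, including $g = 1_G$, so the bracket vanishes on the span of the orbit of $a$. This span is dense by \eqref{eq:Orbit}, and hence the bracket is zero.

For the converse, suppose first that $G$ has a finite subgroup $F \neq 1$. For any linear functional $\lambda$ on a vector space, $[u,v] = \lambda(u)v - \lambda(v)u$ is a Lie bracket, and it is nonzero if $\lambda \neq 0$ and the dimension is at least $2$. Using it on each factor of $X = \prod_{gF \in G/F} K^{gF}$, with $\lambda$ the sum of the coordinates, gives a nonzero compatible bracket.

Finally, suppose that $G$ is torsion-free and $\phi \bar a = 0$ with $\phi, a \neq 0$. Choose $s \neq 1_G$. The elements $\phi$ and $s\phi$ have different supports, so
\[ \omega = \phi \otimes s\phi - s\phi \otimes \phi \in X^* \otimes X^* \]
is a nonzero alternating form on $X$. With the diagonal action, $X^* \otimes X^* = K[G \times G]$ is a free $K[G]$-module. By Connell's theorem \cite{Co63}, the group algebra over a field of a group without nontrivial finite normal subgroups is prime. Applying this to $\bar a$ and a nonzero coordinate of $\omega$, we find $t \in G$ with $\bar a t \omega \neq 0$. Define
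\[ [x,y] = \sum_{g \in G} (gt\omega)(x,y) \cdot ga. \]
The sum is finite in each cell, and it defines an alternating bilinear block code. It is nonzero because $[x,y]_{1_G} = (\bar a t\omega)(x,y)$. By \eqref{eq:Orbit}, every translate of $\phi$ vanishes on every $[x,y]$. Hence $[[x,y],z] = 0$ for all $x,y,z$, and the Jacobi identity holds.
\end{proof}

Recent preprints \cite{OAI26,Iv26} construct torsion-free groups whose group algebras have zero divisors, in every positive characteristic. For those groups, Theorem~\ref{thm:RankOne} gives a nonzero bracket on $K^G$.

\section{On the obstructions to cellwiseability}

\subsection{Infinite-order CA on subquotients}

\begin{definition}
Let $X$ be a Lie algebraic $G$-subshift and $\Gamma \leq G$. An \emph{obstruction over $\Gamma$} consists of a point $x \in X$ and closed subspaces $Z \subset Y \subset X$, invariant under $\Gamma$ and $\ad x$, such that $Y/Z$ is isomorphic to a vector shift on $\Gamma$, and the map induced on it by $\ad x$ commutes with $\Gamma$ and has infinite order.
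\end{definition}

\begin{theorem}
\label{thm:Main}
For a Lie algebraic subshift $X$ on any group $G$, the following are equivalent:
\begin{itemize}
\item $X$ is not cellwiseable,
\item $X$ has an obstruction over some subgroup of $G$,
\item $X$ has an obstruction over a subgroup that fixes a nonzero element of $X^*$.
\end{itemize}
\end{theorem}

We prove this in dual form. An \emph{obstruction over $\Gamma \leq G$} in a system $(G,L,M)$ consists of $x \in L$ and subspaces $M_1 \subset M_2 \subset M$, invariant under $\Gamma$ and $x$, such that $M_2/M_1$ is finitely generated over $K[\Gamma]$ and $x$ induces a $K[\Gamma]$-endomorphism of infinite order on it. A system with no obstruction over any subgroup is \emph{unobstructed}. This property is inherited by every system formed from a subgroup of $G$, an open subalgebra of $L$ and a subquotient of $M$, with the induced actions. We use this without further mention.

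The goal is to show that unobstructed systems are locally finite. We first assume that an open subspace acts nilpotently, then only that an invariant open subalgebra acts locally finitely, and finally nothing.

\begin{lemma}
\label{lem:Ideal}
Let $(G,L,M)$ be a system with $V^nM = 0$ for some open subspace $V \subset L$ and some $n \geq 1$. Then $I^nM = 0$ for some open $G$-invariant ideal $I$ of $L$.
\end{lemma}

\begin{proof}
Starting from $V_0 = V$, we construct open $G$-invariant ideals $I_j$ and open subspaces $V_j$, for $1 \leq j \leq n$, such that
\begin{equation}
\label{eq:Ideals}
I_1 \cdots I_j V_j^{n-j} M = 0.
\end{equation}
Then $I = I_1 \cap \cdots \cap I_n$ is as required. Assume \eqref{eq:Ideals} for $j-1$, write $P = I_1 \cdots I_{j-1} \subset U$, and define
\[ I_j = \{ y \in L \mid P y E^{n-j} M = 0 \text{ for some open subspace } E \subset L \}. \]
This is a subspace containing $V_{j-1}$, so it is open. It is $G$-invariant because $P$ is.

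To see that it is an ideal, let $y \in I_j$ with corresponding subspace $E$, and let $x \in L$. The subspace $E_1 = \{ e \in E \mid [x,e] \in E \}$ is open. For $a \in P$ and $b \in E_1^{n-j}$, the commutators in $U$ satisfy $[x,a] \in P$ and $[x,b] \in E^{n-j}$. Thus each term on the right of
\[ a[x,y]b = x(ayb) - (ayb)x - [x,a]yb - ay[x,b] \]
kills $M$, and so $[x,y] \in I_j$.

Finally, choose finitely many elements that span $I_j$ modulo $V_{j-1}$, and let $V_j$ be the intersection of $V_{j-1}$ with their corresponding subspaces $E$. Then \eqref{eq:Ideals} holds for $j$.
\end{proof}

\begin{lemma}
\label{lem:Nilpotent}
Let $(G,L,M)$ be an unobstructed system with $V^nM = 0$ for some open subspace $V \subset L$ and some $n \geq 1$. Then the system is locally finite.
\end{lemma}

\begin{proof}
Take $I$ from Lemma~\ref{lem:Ideal}, and let $\Gamma$ be the kernel of the action of $G$ on the finite space $L/I$. The spaces $I^jM$ are $G$-invariant $L$-submodules. If $M = K[G]W$ for a finite subspace $W$, then $I^jM = K[G](I^jW)$, and $I^jW$ is finite. Since $\Gamma$ has finite index, each $I^jM/I^{j+1}M$ is finitely generated over $K[\Gamma]$.

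Let $x \in L$. For $\gamma \in \Gamma$ and $m \in I^jM$ we have
\[ \gamma(xm) - x(\gamma m) = (\gamma x - x)(\gamma m) \in I^{j+1}M. \]
So $x$ induces a $K[\Gamma]$-endomorphism of $I^jM/I^{j+1}M$, which has finite order because there is no obstruction. As $I^nM = 0$, it follows that $x$ acts locally finitely on $M$. Now apply Lemma~\ref{lem:PBW}.
\end{proof}

\begin{lemma}
\label{lem:Subalgebra}
Let $(G,L,M)$ be an unobstructed system. If $M$ is locally finite over an open $G$-invariant subalgebra $H \subset L$, then it is locally finite over $L$.
\end{lemma}

\begin{proof}
Let $J = H^\flat$. It is an open $G$-invariant subalgebra of $H$, and
\begin{equation}
\label{eq:J}
[J,H] \subset J, \qquad [J,L] \subset H.
\end{equation}
There is a finite $J$-submodule $W \subset M$ with $K[G]W = M$. Keeping $G$, $L$ and $H$ fixed, we use induction on $\dim W$. The case $W = 0$ is trivial, so assume $W \neq 0$.

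Let $\tau$ range over the isomorphism classes of finite simple discrete $J$-modules. The group $G$ permutes these classes through its action on $J$. Call a locally finite discrete $J$-module \emph{$\tau$-primary} if all its simple subquotients have class $\tau$. For any locally finite discrete $J$-module $P$, let $P^\tau$ be the sum of those finite submodules that have no quotient of class $\tau$, and let $P^\circ = \bigcap_\tau P^\tau$. We have the following facts.
\begin{enumerate}
\item[(a)] Every homomorphism from $P^\tau$ to a $\tau$-primary module is zero.
\item[(b)] $P/P^\tau$ is $\tau$-primary.
\item[(c)] A finite submodule $F \subset P$ lies in $P^\tau$ unless $\tau$ is a composition factor of $F$. Hence $P/P^\circ$ embeds in the direct sum $\bigoplus_\tau P/P^\tau$.
\end{enumerate}
Here (a) and (c) are immediate. For (b), start from any finite submodule $F$ and repeatedly pass to the kernel of a surjection onto a module of class $\tau$. This ends at some $F' \subset P^\tau$ such that $F/F'$ is $\tau$-primary.

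We first show that each $M^\tau$ is an $L$-submodule. Suppose $x \in L$ satisfies $[J,x]M^\tau \subset M^\tau$. Then $m \mapsto xm + M^\tau$ is a $J$-homomorphism $M^\tau \to M/M^\tau$. It is zero by (a) and (b), so $xM^\tau \subset M^\tau$. By the first inclusion in \eqref{eq:J}, this applies to every $x \in H$. Thus $M^\tau$ is $H$-invariant, and by the second inclusion it then applies to every $x \in L$.

Next we show that
\begin{equation}
\label{eq:Circ}
M^\circ = K[G]W^\circ.
\end{equation}
One inclusion holds because $g(W^\circ) = (gW)^\circ \subset M^\circ$. For the other, consider the embedding $W/W^\circ \to \bigoplus_\tau W/W^\tau$. Its image projects onto each summand, and different summands have no common composition factor, so it is onto by comparing lengths. Therefore $R = M/K[G]W^\circ$, which is a sum of quotients of the modules $gW/gW^\circ$, is a sum of primary $J$-modules. Consequently $R = \bigoplus_\tau R_\tau$, where $R_\tau$ is the sum of its $\tau$-primary submodules. By (a), the resulting map $M \to R_\tau$ kills $M^\tau$. So $M^\circ$ maps to zero in $R$, which proves \eqref{eq:Circ}.

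Thus $(G,L,M^\circ)$ is a system. Since $W$ has a simple quotient, (a) gives $W^\circ \neq W$, and by induction $M^\circ$ is locally finite over $L$. By (c) and Lemma~\ref{lem:PBW}, it remains to prove that each $M/M^\tau$ is locally finite over $L$.

Fix $\tau$, and let $\Gamma$ be its stabilizer in $G$, which preserves $M^\tau$. By (c), the image of $gW$ in $M/M^\tau$ is zero unless $g^{-1}\tau$ is one of the finitely many composition factors of $W$. The elements $g$ with this property form finitely many cosets $\Gamma g$. Hence $(\Gamma, L, M/M^\tau)$ is a system. Let $V$ be the annihilator in $J$ of a module of class $\tau$, which is open in $L$. The image of each $gW$ is $\tau$-primary of length at most $n = \dim W$, so it is killed by $V^n$. These images span $M/M^\tau$, and Lemma~\ref{lem:Nilpotent} applies.
\end{proof}

\begin{proposition}
\label{prop:Unobstructed}
Every unobstructed system is locally finite.
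\end{proposition}

\begin{proof}
Let $(G,L,M)$ be a counterexample of least rank $c$, and take $V$, $\Gamma$ and $Q$ from Lemma~\ref{lem:Localize}. Then $V^\flat \subset V$ is an open $\Gamma$-invariant subalgebra, and $(\Gamma, V^\flat, Q)$ is an unobstructed system of rank less than $c$. So $Q$ is locally finite over $V^\flat$. By Lemma~\ref{lem:Subalgebra} applied to $(\Gamma,L,Q)$, it is locally finite over $L$. This contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The third condition implies the second. If $x$ is the point of an obstruction, then $\ad x$ has infinite order, so the second implies the first by Proposition~\ref{prop:Dense}.

Suppose $X$ is not cellwiseable. Lemmas~\ref{lem:Dual} and~\ref{lem:Localize} give a subgroup $\Gamma_0$ fixing a nonzero functional, and a quotient $Q$ of $X^*$, such that $(\Gamma_0,X,Q)$ is a system that is not locally finite. By Proposition~\ref{prop:Unobstructed} it has an obstruction over some $\Gamma \leq \Gamma_0$. Taking preimages, we obtain an obstruction $(x, M_1, M_2)$ over $\Gamma$ in $(G,X,X^*)$.

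Let $Y = M_1^\perp$ and $Z = M_2^\perp$. These closed subspaces are invariant under $\Gamma$ and $\ad x$. Since $(Y/Z)^* = M_2/M_1$ is finitely generated over $K[\Gamma]$, the quotient $Y/Z$ is isomorphic to a vector shift on $\Gamma$. The transpose of the map induced by $\ad x$ is the action of $-x$ on $M_2/M_1$, so the induced map commutes with $\Gamma$ and has infinite order.
\end{proof}

\subsection{Which vector shifts admit non-cellwiseable brackets?}

The linear CA on $(K^d)^\Gamma$ are the maps
\begin{equation}
\label{eq:LCA}
f(y)_g = \sum_{s \in \Gamma} C_s y_{gs},
\end{equation}
where the $C_s$ are $d \times d$ matrices over $K$, almost all zero. Call $\Gamma$ \emph{LCA-periodic} (over $K$) if all of these have finite order, for every $d$. Equivalently, every square matrix over $K[\Gamma]$ has finitely many distinct powers. This property passes to subgroups. Locally finite groups have it, and groups with an element of infinite order do not.

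If $\Gamma$ is LCA-periodic, then a linear CA on any vector shift on $\Gamma$ has finite order. Indeed, its transpose is an endomorphism of a finitely generated $K[\Gamma]$-module, and so lifts to an endomorphism of some $K[\Gamma]^d$. In particular, there are no obstructions over $\Gamma$.

\begin{theorem}
\label{thm:Sharp}
For a vector shift $X$ on a group $G$, the following are equivalent:
\begin{itemize}
\item the stabilizer of every nonzero $\phi \in X^*$ is LCA-periodic,
\item for every $d \geq 0$, every compatible Lie bracket on $X \times (K^d)^G$ is cellwiseable.
\end{itemize}
If $G$ has no infinite torsion subgroup, they hold if and only if $X$ is mixing.
\end{theorem}

\begin{proof}
Assume the first condition, and let $(\phi,\psi)$ be a nonzero functional on $X \times (K^d)^G$. Its stabilizer is finite if $\psi \neq 0$, and is the stabilizer of $\phi$ otherwise. In either case all its subgroups are LCA-periodic, so Theorem~\ref{thm:Main} gives the second condition.

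For the converse we use the construction of \cite{SaTo19} along the cosets of a subgroup. Let $\Gamma$ be the stabilizer of $\phi \neq 0$, and let $f$ be a linear CA of infinite order on $(K^d)^\Gamma$. Formula \eqref{eq:LCA} also defines a CA $\tilde f$ on $(K^d)^G$. For $x \in X$, define $\hat x \in K^G$ by $\hat x_g = (g\phi)(x)$. The map $x \mapsto \hat x$ is a linear block code, and $\hat x$ is constant on each coset $g\Gamma$, so cellwise multiplication by $\hat x$ commutes with $\tilde f$. Hence the operators $\rho(x) : y \mapsto \hat x \cdot \tilde f(y)$ commute with each other. The semidirect product bracket
\[ [(x,y),(x',y')] = (0, \; \rho(x)y' - \rho(x')y) \]
is therefore a compatible Lie bracket. If $\phi(x) = 1$, then $(\rho(x)^n y)|_\Gamma = f^n(y|_\Gamma)$ for all $n$. So $\ad(x,0)$ has infinite order, and the bracket is not cellwiseable by Proposition~\ref{prop:Dense}.

If $G$ has no infinite torsion subgroup, its LCA-periodic subgroups are exactly the finite ones, and the last claim follows from Lemma~\ref{lem:Mixing}.
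\end{proof}

\begin{example}
\label{ex:Transitive}
Let $X \subset K^{\Z^2}$ consist of the configurations with constant rows. Then $X \times K^{\Z^2}$ is topologically transitive, since its rows can be chosen independently. The functional $x \mapsto x_{(0,0)}$ on $X$ is fixed by $\Z \times \{0\}$, and the horizontal shift is a linear CA of infinite order with $d = 1$. By the construction above, $X \times K^{\Z^2}$ carries a non-cellwiseable bracket. So transitivity cannot replace mixing in Theorem~\ref{thm:Mixing}.
\end{example}

\subsection{Which groups admit non-cellwiseable brackets?}

\begin{corollary}
\label{cor:Groups}
A group $G$ admits a non-cellwiseable Lie algebraic subshift over $K$ if and only if $(K^d)^G$ has a linear CA of infinite order for some $d$.
\end{corollary}

\begin{proof}
If $G$ is LCA-periodic, there are no obstructions over its subgroups, and Theorem~\ref{thm:Main} applies. The other direction is due to Salo and T\"orm\"a \cite{SaTo19}. It is the case of Theorem~\ref{thm:Sharp} where $X$ consists of the constant configurations in $K^G$.
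\end{proof}

The Grigorchuk group is a torsion group that is not LCA-periodic \cite{SaTo19}. We do not settle the following version of a question from that paper.

\begin{question}
Is every LCA-periodic group locally finite?
\end{question}

By Corollary~\ref{cor:Groups}, this Kurosh-type question on matrices over group algebras is equivalent to asking whether every infinite finitely generated group admits a non-cellwiseable Lie algebraic subshift over $K$.

\end{document}
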